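\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{label=(\roman*)}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\gothg}{{\mathfrak g}}
\newcommand{\gothh}{{\mathfrak h}}
\newcommand{\gothk}{{\mathfrak k}}
\newcommand{\gothm}{{\mathfrak m}}
\newcommand{\gothn}{{\mathfrak n}}
\newcommand{\gothp}{{\mathfrak p}}
\newcommand{\gothq}{{\mathfrak q}}

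\begin{document}
\title[Weyl's Formula and its Denominator for Reductions]{Weyl's Integration Formula and its Denominator\\ for Arbitrary Reductions of Isometric Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl-type integration formula for every proper isometric action and every \emph{reduction} of it, that is, every second action with an isometric orbit space, and we determine the weight. For orthogonal representations it is a product of powers of polynomials, one for each \emph{wall}. On symmetric spaces of non-negative curvature it is an Euler product along horizontal geodesics. On an arbitrary manifold it is locally of the first kind, up to a smooth positive factor. For \emph{fat sections} we remove the minimality, metric and compactness hypotheses from a theorem of Magata. On the way we show that every isometry between orbit spaces is a diffeomorphism, which answers a question of Alexandrino and Lytchak.
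\end{abstract}

\maketitle

\section{Introduction and main results}
Weyl's integration formula for a compact Lie group makes two assertions. Integration over the group reduces to a weighted integration over a maximal torus, and the weight is an explicit product $\prod_{\alpha>0}4\sin^2(\alpha/2)$ whose factors vanish on the walls. Both assertions have counterparts for isotropy actions of symmetric spaces and for Hermann actions \cite{He,GT}, and the first one holds for polar actions \cite{Ma1}.

To treat non-polar actions, Gorodski, Olmos and Tojeiro \cite{GOT} allowed sections which are larger than the orbit space. Let a Lie group $G$ act properly and isometrically on a complete connected Riemannian manifold $M$; we call $(G,M)$ an \textbf{isometric action}. We write $\nu_p$ for the normal space of $G\cdot p$ at $p$, and call $p$ \textbf{regular} if its orbit is principal. A submanifold $\Sigma\subseteq M$ is a \textbf{fat section} if
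\begin{enumerate}[label=(\Alph*)]
\item it is embedded, connected, complete and totally geodesic,
\item $G\cdot\Sigma=M$,
\item $\nu_p\subseteq T_p\Sigma$ at each regular $p\in\Sigma$,
\item a translate $g\cdot\Sigma$ which shares a regular point with $\Sigma$ equals $\Sigma$.
\end{enumerate}
Put $N=N_G(\Sigma)$ and $W=N/Z_G(\Sigma)$. Magata \cite[Theorem 3]{Ma2} reduced integration over $M$ to integration over $G/N$ and $\Sigma$. He assumes that $\Sigma$ has minimal dimension and that $G/Z_G(\Sigma)$ carries a so-called adapted metric, and for the resulting isometry of $L^p$-spaces also that $G/N$ is compact. His weight is defined as a determinant, and he evaluates it for three series of representations. (We quote \cite{Ma2} by the numbering of the arXiv version.)

Here we drop these assumptions and extend the second half of Weyl's formula as well. Moreover, we do not need a section. The inclusion of $\Sigma$ induces an isometry $N\backslash\Sigma\to G\backslash M$ \cite[Theorem 3.1]{Ma3}. In the spirit of \cite{GL}, let a \textbf{reduction} of $(G,M)$ be any isometric action $(G',M')$ together with an isometry
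$$I:G\backslash M\to G'\backslash M'.$$
No inequality between dimensions is required. Primes always refer to the second action, and $x\sim x'$ means $I(G\cdot x)=G'\cdot x'$. Our first result says that the two actions have the same invariants.

\begin{theorem}\label{t:smooth}
For every reduction, $I^*:\kc^\infty(M')^{G'}\to\kc^\infty(M)^G$ is well defined and an isomorphism. If $M=V$ and $M'=V'$ are orthogonal representations and $I(0)=0$, then $I^*$ restricts to a degree-preserving isomorphism $\R[V']^{G'}\to\R[V]^G$.
\end{theorem}

This answers \cite[Question 1.1]{AL}. The answer was known for orbifold quotients and in dimension at most three \cite{AL}, and when the orbit space has no boundary or $I$ preserves the codimensions of the orbits \cite{AR}. For quadratic invariants see \cite{MR}. The case of fat sections, left open in a footnote of \cite{Ma2}, is deduced in a remark of \cite{AL} from the work of Luna and Richardson \cite{LR}.

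To define the weight, fix a Lebesgue measure on $\gothg$ and the corresponding left Haar measure $dg$. For a closed subgroup we give the quotient of the Lie algebras the quotient measure, and isotropy groups are always normalized to have volume one. For regular points $x\sim x'$ put
$$v(x):=\bigl|\det\bigl(\gothg/\gothg_x\to T_x(G\cdot x),\ X\mapsto X_x\bigr)\bigr|,\qquad \delta(x,x'):=\frac{v(x)}{v'(x')}.$$
Compact groups will have volume one, so for them $\delta(x,x')=\vol(G\cdot x)/\vol(G'\cdot x')$ is a function of $x$ alone. For a fat section we take $(G',M')=(N,\Sigma)$. We will see that $\delta(s,s)$ is then the restriction to the regular points of the continuous function
\begin{equation}\label{e:delta}
\delta(s):=\bigl|\det\bigl(\gothg/\gothn\to\nu_s\Sigma,\ X\mapsto X_s^\perp\bigr)\bigr|,\qquad s\in\Sigma.
\end{equation}
A \textbf{cut-off function} on $M'$ is a continuous $w\ge0$ with $\int_{G'}w(g^{-1}\cdot x')\,dg=1$ for all $x'$. These exist by properness \cite[Ch.~VII, \S2]{Bou}, and for compact $G'$ one can take $w=1$.

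\begin{theorem}[Weyl's integration formula]\label{t:integration}
Let $(G,M)$ be any isometric action and let $f\in L^1(M)$.
\begin{enumerate}
\item For every reduction and every cut-off function $w$,
$$\int_Mf(x)\,dx=\int_{M'}\left(\int_Gf(g\cdot x)\,dg\right)\delta(x,x')\,w(x')\,dx',$$
where on the right $x$ is any point with $x\sim x'$.
\end{enumerate}
Now let $\Sigma$ be any fat section.
\begin{enumerate}[start=2]
\item The inner integral below defines a density on $G/N$, and
$$\int_Mf(x)\,dx=\int_{G/N}\left(\int_\Sigma f(g\cdot s)\,\delta(s)\,ds\right).$$
\item $\delta$ is $W$-invariant if and only if $G/N$ has a $G$-invariant measure. In this case the outer integral in (ii) is the ordinary integral for that measure.
\item Let $1\le p<\infty$. If $L^p(M)^G\neq\{0\}$, then $G/N$ has a finite invariant measure. Whenever it has one, the map $L^p(M)^G\to L^p(\Sigma)^W$, $f\mapsto(\vol(G/N)\,\delta)^{1/p}f|_\Sigma$, is a surjective linear isometry.
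\item $\delta(s)=0$ if and only if $\dim G_s>\dim N_s$.
\end{enumerate}
\end{theorem}

Under the hypotheses of \cite{Ma2}, $\delta$ is the function called $\delta_{\mathcal E}$ there. Section \ref{s:examples} exhibits minimal sections without adapted metric, both with and without an invariant measure on $G/N$. Part (v) corrects the statement in \cite[Theorem 3(iv), Proposition 4]{Ma2} that the weight vanishes at every singular point: for the Hopf action on $\C^2$ the minimal section is $\C^2$, so $\delta$ is constant, although the origin is singular.

Parts (i) and (ii) are changes of variables, and related formulas over orbit spaces can be found in \cite{CM}. Their usefulness depends on knowing $\delta$, and the determination of $\delta$ is our main result. Let $(G,V)$ be an orthogonal representation. We call $z\in V$ a \textbf{boundary point} if $\nu_z=\nu_z^{G_z}\oplus\R^{a+1}$, where $G_z$ is transitive on the unit sphere $S^a\subset\R^{a+1}$ and $a\ge0$. The set $G\cdot V^{G_z}$ is then a \textbf{wall} of \textbf{multiplicity} $a$. There are finitely many walls $Z_1,\dots,Z_r$, with multiplicities $a_1,\dots,a_r$.

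\begin{proposition}\label{p:walls}
The ideal of invariant polynomials vanishing on $Z_i$ is generated by a homogeneous polynomial $P_i\ge0$ whose real zero set is $Z_i$. An isometry $I:G\backslash V\to G'\backslash V'$ with $I(0)=0$ maps the walls $Z_i$ bijectively onto the walls $Z_i'$ of $V'$, and $I^*P_i'$ is a positive multiple of $P_i$.
\end{proposition}

A geodesic is \textbf{horizontal} if it is perpendicular to the orbits. To every horizontal geodesic $\gamma$ of $M$ there corresponds one of $M'$ with $\gamma(t)\sim\gamma'(t)$ for all $t\in\R$ (Corollary \ref{c:geodesics}). We put
$$m(t):=\dim\nu_{\gamma(t)}-\dim\nu'_{\gamma'(t)}.$$

\begin{theorem}[Denominator formula]\label{t:denominator}
Let $(G',M')$ be any reduction of $(G,M)$.
\begin{enumerate}
\item If both actions are orthogonal representations and $I(0)=0$, then there is a constant $c>0$ with
$$\delta=c\prod_{i=1}^rP_i^{(a_i-a_i')/2}.$$
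\item If $M$ and $M'$ are locally symmetric of non-negative sectional curvature, and if $\gamma(0)$ and $\gamma(t)$ are regular points of a horizontal geodesic, then
$$\delta(\gamma(t),\gamma'(t))=\delta(\gamma(0),\gamma'(0))\lim_{T\to\infty}\prod_{0<|\tau|<T}\Bigl|1-\frac t\tau\Bigr|^{m(\tau)}.$$
Here $m(\tau)\ne0$ only for a discrete set of real $\tau$.
\item In general, let $p\sim p'$ and let $P_i,a_i,a_i'$ belong to the slice representations at $p$ and $p'$. There is a smooth positive $G_p$-invariant function $u$ near $0\in\nu_p$ such that for all short regular vectors $\xi\in\nu_p$, $\xi'\in\nu'_{p'}$ with $\exp_p\xi\sim\exp_{p'}\xi'$
$$\delta(\exp_p\xi,\exp_{p'}\xi')=u(\xi)\prod_iP_i(\xi)^{(a_i-a_i')/2}.$$
\end{enumerate}
\end{theorem}

A fat section of a representation is a linear subspace, so (i) gives its weight. If $M$ satisfies the assumption of (ii), then so does every fat section, and $m(\tau)=\dim G_{\gamma(\tau)}-\dim N_{\gamma(\tau)}$. In both cases $\delta$ is determined, up to a constant, by the position and the dimension of the singular orbits. Comparing degrees of homogeneity in (i) gives
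\begin{corollary}\label{c:dim}
In the situation of (i), $\ \dim V-\dim V'=\frac12\sum_i(a_i-a_i')\deg P_i$.
\end{corollary}
The case without walls is \cite[Proposition 1.1]{GL}.

\begin{remark}
The factor $u$ in (iii) cannot be avoided, and neither assumption in (ii) can be dropped. Indeed, let $\mathbf{SO}(2)$ rotate the plane with the metric $dr^2+h(r)^2d\theta^2$. A line through the origin is a section and $\delta$ is proportional to $|h|$, whereas the product in (ii) is proportional to $|r|$. Now take $h=\sinh$, resp. $h=\tanh$.
\end{remark}

Some ideas in the proofs have precedents. That invariants are polynomial along geodesics of the orbit space is pointed out in \cite{AL}, and Terng \cite{Te} extended polynomials from a normal space of an isoparametric submanifold by showing that derivatives of high order vanish. Focal points are compared with singular points in \cite{AR} to show that mean curvature is preserved, and mean curvature is related to focal data in compact spaces in \cite{HLO,LMR}. The squared volume of the orbits of a representation is studied as a discriminant in \cite{Go}.

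Theorem \ref{t:smooth} is proved in Section \ref{s:smooth} and Theorem \ref{t:integration} in Section \ref{s:integration}. Section \ref{s:denominator} contains the proofs of Proposition \ref{p:walls} and Theorem \ref{t:denominator}, and Section \ref{s:examples} the examples.

\section{Isometries of Orbit Spaces and Invariant Functions}\label{s:smooth}
Let $\ell:=\dim G\backslash M$. We use the following standard consequences of the slice theorem (see \cite{Br} and \cite[Section 1.2]{AL}). A point $p$ is regular if and only if $G_p$ acts trivially on $\nu_p$. The regular set $M^\reg$ has full measure and is the total space of a Riemannian submersion onto the connected manifold $G\backslash M^\reg$. The map $e_p:G_p\backslash\nu_p\to G\backslash M$ induced by $\exp_p$ is a local homeomorphism at $0$. An invariant function is smooth near $p$ if and only if its pull-back to $\nu_p$ is smooth near $0$. Finally, for $p\sim p'$ there is an isometry of tangent cones
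$$dI:G_p\backslash\nu_p\to G'_{p'}\backslash\nu'_{p'}\quad\text{with $dI(0)=0$ and}\quad I\circ e_p=e_{p'}\circ dI\ \text{ near }0.$$
We write $\xi\sim\xi'$ also for normal vectors which correspond under $dI$.

\begin{lemma}\label{l:split}
Let $V=V^G\oplus U$ and $V'=V'^{G'}\oplus U'$ be orthogonal representations, and let $I:G\backslash V\to G'\backslash V'$ be an isometry with $I(0)=0$. Then $I$ commutes with multiplication by positive scalars. It is the product of a linear isometry $V^G\to V'^{G'}$ and an isometry $G\backslash U\to G'\backslash U'$.
\end{lemma}
\begin{proof}
For $0<\lambda<1$ the orbit of $\lambda x$ is the only one at distance $\lambda|x|$ from $0$ and $(1-\lambda)|x|$ from $G\cdot x$. This gives the first claim. A vector $x$ is fixed if and only if some orbit of norm $|x|$ has distance $2|x|$ from $G\cdot x$. So $I$ restricts to an isometry $V^G\to V'^{G'}$, which is linear. For $e\in V^G$ we have $2\langle x,e\rangle=|x|^2+|e|^2-d(G\cdot x,e)^2$. Hence $I$ respects the fixed components of vectors and maps $G\backslash U$ onto $G'\backslash U'$. It also respects the other components, as these are the nearest point projections to $G\backslash U$ and $G'\backslash U'$.
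\end{proof}

Applied to $dI$, the lemma shows that every isometry of orbit spaces preserves $\dim\nu_p^{G_p}$. This number is $\ell$ exactly at the regular points and $\ell-1$ exactly at the boundary points, so both kinds of points are preserved.

The next lemma is the heart of the proof of Theorem \ref{t:smooth}. It rests on the fact that focal distances are real.

\begin{lemma}\label{l:poly}
Let $f\in\kc^\infty(V\setminus\{0\})$ be positively homogeneous of integer degree $d\ge0$, and let $L\subset V\setminus\{0\}$ be a submanifold of codimension at least two. Suppose that $f$ is a polynomial of degree at most $d$ on every line which is normal to $L$ and misses the origin. Then all partial derivatives of $f$ of order $d+1$ vanish on $L$.
\end{lemma}
\begin{proof}
Choose a local parametrization $c(u)$ of $L$ and an orthonormal normal frame $e_i(u)$. Put
$$\xi(u,s):=\sum_is_ie_i(u),\qquad E(u,s):=c(u)+\xi(u,s).$$
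Let $\Omega$ be the open set of all $(u,s)$ for which $c(u)$ and $\xi(u,s)$ are linearly independent. By the assumption on the codimension, $\Omega$ contains points over every $u$. On $\Omega$ the hypothesis gives
$$f(E(u,s))=\sum_{k=0}^d\frac1{k!}D^kf(c(u))(\xi,\dots,\xi),$$
which is a polynomial in $s$ with coefficients smooth in $u$. The entries of the Jacobian matrix $dE$ are of the same form, and
$$\Theta:=\det dE=\omega(u)\det(1-A_\xi),$$
where $\omega(u)\ne0$ and $A_\xi$ is the shape operator of $L$. By the chain rule, Cramer's rule and induction on $|\alpha|$, on $\Omega\cap\{\Theta\ne0\}$ we have
$$(\partial^\alpha f)\circ E=Q_\alpha/\Theta^{k_\alpha}$$
for some integer $k_\alpha$ and some polynomial $Q_\alpha$ in $s$ with coefficients smooth in $u$.

Fix $(u,s)\in\Omega$ and $|\alpha|=d+1$, and put $x=c(u)$ and $\psi(t):=\partial^\alpha f(x+t\xi)$. For all but finitely many real $t$, $\psi$ agrees with a rational function whose complex poles are among the zeros of $\det(1-tA_\xi)$. These zeros are real, since $A_\xi$ is symmetric. But $\psi$ is continuous on $\R$, because the line misses the origin. Hence $\psi$ is a polynomial. Homogeneity gives
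$$\psi(t)=t^{-1}\,\partial^\alpha f(\xi+x/t)\to0\qquad(t\to+\infty).$$
So $\psi\equiv0$, and in particular $\partial^\alpha f(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
We first treat representations, by induction on $\ell$. The case $\ell=0$ is trivial. If $V^G\neq0$, then $\R[V]^G=\R[V^G]\otimes\R[U]^G$, and the claim follows from Lemma \ref{l:split} and the induction hypothesis. So let $V^G=0$, and hence $V'^{G'}=0$. If $\ell=1$, both groups are transitive on the unit spheres and both algebras are generated by the squared norm.

Let $\ell\ge2$, let $f'\in\R[V']^{G'}$ be homogeneous of degree $d$ and put $f:=I^*f'$. This function is continuous and positively homogeneous of degree $d$. Consider $x\neq0$ and $x'\sim x$. The slice representation at $x$ has cohomogeneity $\ell$ and fixes the vector $x$. So the claim is already established for $dI$ at $x$. For short normal vectors $\xi\sim\xi'$ we have
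$$f(x+\xi)=f'(x'+\xi'),$$
and the right side is a $G'_{x'}$-invariant polynomial of degree at most $d$ in $\xi'$. Therefore $\xi\mapsto f(x+\xi)$ agrees near $0\in\nu_x$ with a polynomial of degree at most $d$. It follows that $f$ is smooth on $V\setminus\{0\}$. It also follows that on a horizontal line missing the origin $f$ is locally, and thus globally, a polynomial of degree at most $d$.

Every orbit has codimension at least $\ell\ge2$, and its normal lines are horizontal. By Lemma \ref{l:poly}, $D^{d+1}f=0$ on the connected set $V\setminus\{0\}$. So $f$ is a homogeneous polynomial of degree $d$. The same argument applies to $I^{-1}$, which completes the induction.

Now let $M$ be arbitrary, $f'\in\kc^\infty(M')^{G'}$ and $p\sim p'$. By Schwarz's theorem \cite{S1}, $f'\circ\exp_{p'}$ is a smooth function of finitely many invariant polynomials on $\nu'_{p'}$. Their pull-backs under $dI$ are polynomials on $\nu_p$. Hence $(I^*f')\circ\exp_p$ is smooth near $0$, and $I^*f'$ is smooth near $p$. By symmetry $I^*$ is an isomorphism.
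\end{proof}

\begin{corollary}\label{c:geodesics}
If $p\sim p'$ and $\xi\sim\xi'$, then $\exp_p(t\xi)\sim\exp_{p'}(t\xi')$ for all $t\in\R$. In particular, $I\circ e_p=e_{p'}\circ dI$ holds on all of $G_p\backslash\nu_p$.
\end{corollary}
\begin{proof}
Invariant polynomials separate orbits and $dI^*$ preserves degrees. So at any pair of corresponding points, $\eta\sim\eta'$ implies $-\eta\sim-\eta'$. It therefore suffices to consider $t\ge0$. Denote the two geodesics by $\gamma$ and $\gamma'$. They correspond for small $t$. If they correspond on $[0,T)$, then $\gamma(T)\sim\gamma'(T)$ and $-\dot\gamma(T)\sim-\dot\gamma'(T)$. Hence $\dot\gamma(T)\sim\dot\gamma'(T)$, and they correspond on a larger interval.
\end{proof}

\section{Weyl's Integration Formula}\label{s:integration}
We begin by comparing $\delta$ with the weight of the slice representations. Let $p\in M$ and $K=G_p$, and let $\gothm\cong\gothg/\gothk$ be an $\Ad_K$-invariant complement of $\gothk$. For $\xi\in\nu_p$ and $z=\exp_p\xi$ put
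$$j_p(\xi):=\bigl|\det\bigl(\gothm\oplus\nu_p\to T_zM,\ (X,\eta)\mapsto X_z+d\exp_p(\xi)\eta\bigr)\bigr|.$$
The function $j_p^2$ is smooth and $K$-invariant, and $j_p(0)>0$. For $p\sim p'$ and regular $\xi\sim\xi'$ let $\delta_p(\xi):=\vol(K\cdot\xi)/\vol(K'\cdot\xi')$, where $K'=G'_{p'}$.

\begin{lemma}\label{l:jacobian}
If $\xi\sim\xi'$ and $\exp_p\xi$ is regular, then $\xi$ is regular and
$$\delta(\exp_p\xi,\exp_{p'}\xi')\,j_{p'}(\xi')=j_p(\xi)\,\delta_p(\xi).$$
\end{lemma}
\begin{proof}
Let $z=\exp_p\xi$. The group $H=K_\xi$ lies in the principal isotropy group $G_z$. It is also the isotropy group of $\exp_p(\varepsilon\xi)$ for small $\varepsilon>0$. Hence $H=G_z$, and $\xi$ is regular. Let $F\subseteq\nu_p$ be the normal space of $K\cdot\xi$ at $\xi$, and consider
$$\gothg/\gothh\oplus F\to T_zM,\qquad(X,\eta)\mapsto X_z+d\exp_p(\xi)\eta.$$
This map is block triangular for the splitting $T_zM=T_z(G\cdot z)\oplus\nu_z$. So its Jacobian is $v(z)J$, where $J$ is the Jacobian of $e_p$ at $K\cdot\xi$. On the other hand, it is the composition of the map $\gothm\oplus\gothk/\gothh\oplus F\to\gothm\oplus\nu_p$, which has Jacobian $\vol(K\cdot\xi)$, with the map defining $j_p(\xi)$. Thus
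$$v(z)J=j_p(\xi)\vol(K\cdot\xi).$$
The same identity holds for the second action. The factor $J$ is the same there, by Corollary \ref{c:geodesics} and because $I$ and $dI$ are Riemannian isometries on the regular parts. The lemma follows.
\end{proof}

\begin{corollary}\label{c:order}
Let $\gamma\sim\gamma'$ be horizontal geodesics with $\gamma(0)$ regular, and let $\tau\in\R$. Then $\gamma(t)$ is regular for $t\neq\tau$ near $\tau$, and $\delta(\gamma(t),\gamma'(t))\,|t-\tau|^{-m(\tau)}$ has a finite positive limit as $t\to\tau$.
\end{corollary}
\begin{proof}
The group $H=G_{\gamma(0)}$ fixes $\gamma$ pointwise. Conversely, the stabilizer of $\dot\gamma(\tau)$ in $G_{\gamma(\tau)}$ fixes $\gamma$, so it equals $H$. This proves the first claim. For the second, apply Lemma \ref{l:jacobian} to $p=\gamma(\tau)$ and $\xi=(t-\tau)\dot\gamma(\tau)$, and note that $\delta_p(\lambda\xi)=|\lambda|^{m(\tau)}\delta_p(\xi)$ for real $\lambda\neq0$.
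\end{proof}

Next let $\Sigma$ be a fat section and let $s\in\Sigma$ be regular. By (D), $N=\{g\mid g\cdot s\in\Sigma\}$. This subgroup is locally closed, hence closed, so $(N,\Sigma)$ is an isometric action. As recalled in the introduction, it is a reduction. By Lemma \ref{l:split}, the $N$-regular points of $\Sigma$ are the $G$-regular ones. We have $G_s=N_s$ by (D). By (C), $\nu_s$ lies in the normal space of $N\cdot s$ in $\Sigma$, and the two are equal since both have dimension $\ell$. Hence
$$T_s(G\cdot s)=T_s(N\cdot s)\oplus\nu_s\Sigma,\qquad\dim G/N=\dim M-\dim\Sigma.$$
The map defining $v(s)$ is therefore block triangular, with diagonal blocks the maps defining $v'(s)$ and \eqref{e:delta}. So $\delta(s)=\delta(s,s)>0$. The dimension count also shows that $m(\tau)=\dim G_{\gamma(\tau)}-\dim N_{\gamma(\tau)}$ along each horizontal geodesic starting at $s$.

\begin{proof}[Proof of Theorem \ref{t:integration}]
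(i) From $X_{g\cdot x}=g_*(\Ad_{g^{-1}}X)_x$ we get $v(g\cdot x)=|\det\Ad_g|^{-1}v(x)$. The integral of $f$ over a regular orbit is
$$F(G\cdot x)=v(x)\int_Gf(g\cdot x)\,dg.$$
So the integrand on the right side of (i) is $(F\circ I^{-1})\,w/v'$. The integral of $w/v'$ over a regular orbit $G'\cdot x'$ equals
$$\int_{G'}w(g\cdot x')\,|\det\Ad_g|\,dg=\int_{G'}w(g^{-1}\cdot x')\,dg=1.$$
By Fubini's theorem for Riemannian submersions, both sides of (i) equal the integral of $F$ over $G\backslash M^\reg$.

(ii) For $n\in N$ let $\chi(n)$ be the absolute value of the determinant of $\Ad_n$ on $\gothg/\gothn$. As in (i),
\begin{equation}\label{e:chi}
\delta(n\cdot s)=\chi(n)^{-1}\delta(s).
\end{equation}
Hence $\Phi(g):=\int_\Sigma f(g\cdot s)\delta(s)\,ds$ satisfies $\Phi(gn)=\chi(n)\Phi(g)$ wherever it is defined. Let $\sigma:O\to G$ be a smooth local section of $G\to G/N$. The form $\sigma^{-1}d\sigma$ identifies each tangent space of $O$ with $\gothg/\gothn$, and so defines a measure $\mu_\sigma$ on $O$. Replacing $\sigma$ by $\sigma n$, with $n:O\to N$, multiplies $\mu_\sigma$ by $\chi(n)^{-1}$. Thus $(\Phi\circ\sigma)\mu_\sigma$ does not depend on $\sigma$. This is the density meant in (ii).

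The map $O\times\Sigma^\reg\to M^\reg$, $(o,s)\mapsto\sigma(o)\cdot s$, is injective by (D). Its differential, followed by $\sigma(o)_*^{-1}$, sends $(\zeta,\eta)$ to $(\sigma^{-1}d\sigma(\zeta))_s+\eta$. So its Jacobian with respect to $\mu_\sigma\otimes ds$ is $\delta(s)$. Partition $G/N$ into countably many Borel sets, each contained in such an $O$. By (B) and (D) the corresponding images partition $M^\reg$. Since $M^\reg$ and $\Sigma^\reg$ have full measure, the transformation formula and Fubini's theorem give (ii).

(iii) By \eqref{e:chi}, $\delta$ is invariant if and only if $\chi\equiv1$. This is the usual criterion for the existence of an invariant measure on $G/N$, and then the $\mu_\sigma$ are the restrictions of that measure.

(iv) We represent invariant classes by invariant Borel functions. Let $0\ne f\in L^p(M)^G$ and apply (ii) to $|f|^p$. Then $\Phi$ is constant, finite and positive. Hence $\chi\equiv1$, and
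$$\int_M|f|^p\,dx=\vol(G/N)\int_\Sigma|f|^p\,\delta\,ds.$$
So $\vol(G/N)<\infty$ and our map is isometric. Given $h\in L^p(\Sigma)^W$, the $W$-invariant function $(\vol(G/N)\delta)^{-1/p}h$ on $\Sigma^\reg$ extends to a $G$-invariant Borel function on $M^\reg$. By (ii) this extension lies in $L^p(M)$, and it is mapped to $h$.

(v) A shortest geodesic in $\Sigma$ from a regular $N$-orbit to $s$ is horizontal. Apply Corollary \ref{c:order} to it and use the continuity of $\delta$.
\end{proof}

\section{Walls and the Denominator Formula}\label{s:denominator}
We use the following form of Cartwright's theorem \cite[Lecture 17]{Le}. Let $D$ be an entire function of exponential type with $D(0)=1$ and $\int_\R\frac{\log^+|D(t)|}{1+t^2}\,dt<\infty$. Then, for some real $\kappa$ and locally uniformly in $t$,
$$D(t)=e^{i\kappa t}\lim_{T\to\infty}\prod_{|\tau|<T}(1-t/\tau),$$
where $\tau$ runs through the zeros of $D$ with multiplicities.

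\begin{proof}[Proof of Theorem \ref{t:denominator} (ii)]
Let $p=\gamma(0)$ and $\xi=\dot\gamma(0)$, and let $A$ be the shape operator of $G\cdot p$ in the direction $\xi$. In a parallel frame along $\gamma$ the Jacobi operator is a constant symmetric matrix $R\ge0$, and Jacobi fields have the form
$$Y(t)=\cos(t\sqrt R)\,Y(0)+\frac{\sin(t\sqrt R)}{\sqrt R}\,\dot Y(0).$$
Consider the Jacobi fields with initial values $(e,-Ae)$ and $(0,\eta)$, where $e$ and $\eta$ run through orthonormal bases of $T_p(G\cdot p)$ and $\nu_p$. Let $D(t)$ be their determinant divided by $t^\ell$, with the sign chosen so that $D(0)=1$. This is an entire function of exponential type, which is real and polynomially bounded on $\R$. A Killing field from $\gothg$ restricts to a Jacobi field with $\dot Y(0)+AY(0)\in\nu_p$. Therefore
$$j_p(t\xi)=v(p)\,|D(t)|.$$

All zeros of $D$ are real. Indeed, if $D(t)=0$, then some non-trivial complex combination $Y$ of our fields vanishes at $t$. The function $y(s):=Y(st)$ on $[0,1]$ satisfies
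$$\ddot y+t^2Ry=0,\quad y(1)=0,\quad y(0)\in T_p(G\cdot p)\otimes\C,\quad\dot y(0)+tAy(0)\in\nu_p\otimes\C.$$
Taking the hermitian product with $y$ and integrating by parts, we get
$$t^2\int_0^1\langle Ry,y\rangle\,ds+t\,\langle Ay(0),y(0)\rangle-\int_0^1|\dot y|^2ds=0.$$
The coefficients of this equation for $t$ are real, the first is non-negative and the last is negative. So $t$ is real.

Cartwright's theorem now applies, with $\kappa=0$ since $D$ is real on $\R$. The same holds for the function $D'$ of the second action. As $p$ is regular, $\delta_p\equiv1$, and Lemma \ref{l:jacobian} reads
$$\delta(\gamma(t),\gamma'(t))\,|D'(t)|=\delta(p,p')\,|D(t)|.$$
By Corollary \ref{c:order}, the orders of $D$ and $D'$ at any real $\tau$ differ by $m(\tau)$. Cancelling the common factors of the two products gives the formula.
\end{proof}

We turn to an orthogonal representation $(G,V)$. Let $K$ be the isotropy group of a boundary point, $Z=G\cdot V^K$ its wall and $a$ the multiplicity. The points with isotropy group exactly $K$ are open and dense in $V^K$. So $Z$ is the closure of an orbit type stratum of codimension $a+1$, whose image in $G\backslash V$ has dimension $\ell-1$. Near a boundary point there are only two orbit types, hence such a point lies on just one wall. Let $\gothp\subset\R[V]^G$ be the ideal of invariants vanishing on $Z$, or equivalently on $V^K$.

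Let $q:V_\C\to\C^b$ be given by homogeneous generators of $\R[V]^G$, and put
$$\km:=\{x+iy\mid x\in V,\ y\in\nu_x\}.$$
This is the set of vectors at which the norm is critical on the $G_\C$-orbit. By the Kempf--Ness theorem \cite{KN,S2}, the restriction $q|_\km$ is proper and its fibres are the $G$-orbits.

\begin{lemma}\label{l:real}
The common real zero set of $\gothp$ is $Z$. If $x$ is regular, $y\in\nu_x$ and $t\in\C\setminus\R$, then $x+ty$ is not a common zero of $\gothp$.
\end{lemma}
\begin{proof}
Given $w_1\in V^K_\C$, let $w_0=x_0+iy_0$ have minimal norm in the closure of its orbit under the centralizer of $K$ in $G_\C$. Then $w_0\in V_\C^K$ and $q(w_0)=q(w_1)$. Minimality gives $\langle Xx_0,y_0\rangle=0$ for all $X\in\gothg^K$. By averaging over $K$ the same holds for all $X\in\gothg$, that is, $w_0\in\km$. Hence $q(V_\C^K)=q(\km\cap V_\C^K)$. This set is closed by properness. It is also constructible, and so it is Zariski closed.

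If $\gothp$ vanishes at $w\in\km$, then $q(w)$ lies in the Zariski closure of $q(V^K_\C)$, and hence in $q(\km\cap V_\C^K)$. Thus $w\in G\cdot V_\C^K$. For real $w$ this is the first claim. The point $w=x+ty$ also lies in $\km$, because $y$ is normal to all orbits along the real line $x+\R y$. If it were a zero of $\gothp$ with $t\notin\R$, then a conjugate of $K$ would fix its real and imaginary parts, and therefore $x$. This is impossible for regular $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:walls}]
Put $B=\R[V]^{G^\circ}$. The compact connected group $G^\circ$ has no non-trivial real characters, so all irreducible factors of an element of $B$ lie in $B$. Let $\gothq\subset B$ be the prime ideal of elements vanishing on $V^K$. As $B$ is integral over $\R[V]^G$, we have $\dim B=\ell$ and $\dim B/\gothq=\dim q(V^K)=\ell-1$. So $\gothq$ has height one. It contains an irreducible homogeneous polynomial $h$, and consequently $\gothq=hB$.

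Let $\tilde h$ be the product of the pairwise non-proportional $G$-translates of $h$. Each element of $G$ maps $\tilde h$ to $\pm\tilde h$. Every element of $\gothp$ is divisible by $\tilde h$, and $\tilde h^2\in\gothp$. By Lemma \ref{l:real} the real zero set of $\tilde h$ is $Z$.

If $a\ge1$, then $V\setminus Z$ is connected and we may assume $\tilde h\ge0$. Then $\tilde h$ is invariant, and $P:=\tilde h$ generates $\gothp$.

For any $a$ and $f\in\gothp$, the gradient of $f$ at a point of $V^K$ is $K$-fixed and perpendicular to $V^K$. Hence
\begin{equation}\label{e:grad}
\nabla f=0\ \text{ on }Z.
\end{equation}
If $a=0$, then $h$ and all $\partial_jf$ vanish on the set $G^\circ\cdot V^K$ of dimension $\dim V-1$. So $h$ divides every $\partial_jf$, and therefore $h^2$ divides $f$. In this case $P:=\tilde h^2$ generates $\gothp$.

Finally, let $z\sim z'$ be boundary points. The ideal of the wall through $z$ consists of the invariants which vanish at all non-regular points near $z$. By Theorem \ref{t:smooth} and Lemma \ref{l:split}, it corresponds under $I^*$ to the ideal of the wall through $z'$. Since walls are the zero sets of their ideals, the remaining assertions follow.
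\end{proof}

\begin{lemma}\label{l:double}
The Laplacian $\Delta P$ does not vanish identically on $V^K$. If $G_z=K$ and $\Delta P(z)\ne0$, then $P$ has a zero of order exactly two at $z$ along every horizontal line through $z$ which contains a regular point.
\end{lemma}
\begin{proof}
The homogeneous polynomial $P$ has positive degree and positive mean over the unit sphere, so it is not harmonic. Thus $\Delta P$ is a non-zero invariant of smaller degree, and it cannot lie in $\gothp=(P)$. By \eqref{e:grad}, the kernel of the Hessian of $P$ at $z$ contains the tangent space $T_z(G\cdot z)\oplus\nu_z^K$ of the stratum. On the complement $\R^{a+1}$ the Hessian is $K$-invariant, so it is $\Delta P(z)/(a+1)$ times the identity. The direction of our line has a non-zero component in $\R^{a+1}$, since otherwise $K$ would fix the whole line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:denominator} (i) and (iii)]
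Let $S\subset V$ consist of the non-regular points which are not boundary points, together with the zeros of $\Delta P_i$ on $Z_i$ for all $i$. This set is invariant and semi-algebraic. By Lemma \ref{l:double} its image in $G\backslash V$ has dimension at most $\ell-2$. Counting on each orbit type separately, the pairs $(z,y)$ with $z\in S$ and $y\in\nu_z$ form a set of dimension at most $\dim V+\ell-2$. So the pairs $(z+ty,y)$, $t\in\R$, form a set of dimension at most $\dim V+\ell-1$. The pairs $(x,y)$ with $x$ regular and $y\in\nu_x$, however, form a manifold of dimension $\dim V+\ell$. Hence for a dense set of such pairs the line $x+\R y$ misses $S$.

Fix such a pair, and let $T_i$ be the set of real $\tau$ with $x+\tau y\in Z_i$. The sets $T_i$ are disjoint and account for all non-regular points of the line. By Lemmas \ref{l:real} and \ref{l:double},
$$P_i(x+ty)=P_i(x)\prod_{\tau\in T_i}(1-t/\tau)^2.$$
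For $\tau\in T_i$ the two normal spaces have dimensions $\ell+a_i$ and $\ell+a_i'$, so $m(\tau)=a_i-a_i'$. Part (ii) now gives
$$\delta(x+ty)=\delta(x)\prod_i\prod_{\tau\in T_i}|1-t/\tau|^{a_i-a_i'}.$$
Thus the smooth invariant function $\delta\prod_iP_i^{-(a_i-a_i')/2}$ on $V^\reg$ has derivative zero at $x$ in the direction $y$. By density its differential vanishes identically. As $G\backslash V^\reg$ is connected, the function is constant. This proves (i).

For (iii), apply (i) to the slice representations and insert the result into Lemma \ref{l:jacobian}. This gives the formula with $u=c\,j_p/dI^*j_{p'}$. By Theorem \ref{t:smooth}, $dI^*(j_{p'}^2)$ is smooth, so $u$ is smooth and positive near $0$.
\end{proof}

\section{Examples}\label{s:examples}
\subsection*{Minimal sections without adapted metric}
Let $\Lambda=\diag(\lambda_1,\dots,\lambda_k)$ and give $M=\R^3\times\R^k$ the complete metric
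$$dx^2+dy^2+(dz-x\,dy)^2+\sum_ie^{-2\lambda_iz}dw_i^2.$$
The group $G=\R^k\rtimes\R$ acts freely, properly and isometrically by
$$(b,\tau)\cdot(x,y,z,w)=(x,y,z+\tau,e^{\tau\Lambda}w+b).$$
The fixed point set $\Sigma=\{w=0\}$ of the isometry $w\mapsto-w$ is a fat section, with $N=\R$. Broken horizontal geodesics in $\Sigma$ are the lifts of polygons in the $(x,y)$-plane determined by $dz=x\,dy$. They join any two points of $\Sigma$, so $\Sigma$ is minimal. From \eqref{e:delta} we read off $\delta=e^{-z\sum\lambda_i}$.

For $\Lambda=(1)$ the weight is not $W$-invariant and $G/N$ has no invariant measure. So the densities in Theorem \ref{t:integration} (ii) are needed even for minimal sections. For $\Lambda=\diag(1,-1)$ the formula holds with the Lebesgue measure on $G/N=\R^2$. But $G/N$ has no invariant Riemannian metric, since its isotropy representation is unbounded. An adapted metric would induce one, so \cite{Ma2} applies in neither case.

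\subsection*{Conjugation}
For a compact connected group acting on itself and $\Sigma$ a maximal torus, $m(\tau)$ is twice the number of positive roots which are trivial on $\gamma(\tau)$. For each root these times form an arithmetic progression. Theorem \ref{t:denominator} (ii) and Euler's product for the sine give Weyl's weight $c\prod_{\alpha>0}\sin^2(\alpha/2)$.

\subsection*{Sums of standard representations}
Let $\mathbf{SO}(n)$, $\mathbf{SU}(n)$ or $\mathbf{Sp}(n)$ act on $\K^{n\times k}$, where $k<n$ and $d=\dim_\R\K$, and let $\Sigma=\K^{k\times k}$. The only wall consists of the matrices of rank less than $k$, with $a=d(n-k+1)-1$ and $a'=d-1$. The invariant $\det(x^*x)$ (Moore's determinant in the quaternionic case) has degree $2k$ and vanishes on it. By Corollary \ref{c:dim} it is the wall polynomial. Hence $\delta(B)=c\,|\det B|^{d(n-k)}$, in agreement with \cite[Proposition 8]{Ma2}.

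\subsection*{A non-polar representation with two walls}
Let $\mathbf{Spin}(9)$ act on $V=\R^{16}\oplus\R^{16}$. The stabilizer $\mathbf{Spin}(7)$ of $0\ne x\in\R^{16}$ splits $\R^{16}$ as $\R x\oplus\R^7\oplus\R^8$, and we write $y=\lambda x+y_1+y_2$ accordingly. The principal isotropy group is $\mathbf{SU}(3)$, and its fixed space $\Sigma$ is a fat section of dimension $8$. The two walls are the closures of $\{y_1=0\}$ and $\{y_2=0\}$. Their isotropy groups are $\mathbf G_2$ and $\mathbf{SU}(4)$, and $(a,a')=(6,0)$ and $(7,1)$. The invariants $|x|^2|y_1|^2$ and $|x|^2|y_2|^2$ are quartic polynomials vanishing on the respective walls. Corollary \ref{c:dim} reads $24=3\deg P_1+3\deg P_2$, so these are the wall polynomials, and
$$\delta(x,y)=c\,|x|^{12}\,|y_1|^6\,|y_2|^6.$$

\end{document}
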